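\documentclass[11pt,a4paper]{article}

\usepackage{a4wide,url}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\def\Reals{\ensuremath{\mathbb{R}}}
\def\EE{\ensuremath{\mathbb{E}}}
\def\OO{\ensuremath{\mathcal{O}}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\vc}{vc}

\begin{document}
\pagestyle{plain}

\title{Minimum point enclosure\\ in disk and segment arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the following enclosure problem. Given $n$ obstacles and a set of points in the plane, select as few obstacles as possible so that every path from one of the points to infinity meets a selected obstacle. The best known polynomial-time approximation ratios, due to Chan, He, and Xue, are logarithmic for disks and carry an additional inverse Ackermann factor $\alpha(n)$ for segments. We remove the logarithm and obtain, in expected polynomial time:
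\begin{itemize}
\setlength{\itemsep}{-\parsep}
\item[(i)] an $\OO(1)$-approximation for disks of arbitrary radii, for pseudo-disks, and for axis-parallel rectangles;
\item[(ii)] an $\OO(\alpha(n))$-approximation for line segments.
\end{itemize}

Both results follow from one theorem: for curves that pairwise cross a bounded number of times, the problem can be approximated within a constant times the number of outer-face vertices per curve. We also show that the problem is APX-hard for segments.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ compact connected obstacles in $\Reals^2$, and let $P$ be a finite set of points. For $A\subseteq S$, the \emph{outer face} $\Out(A)$ is the unbounded component of $\Reals^2\setminus\bigcup A$. We say that $A$ \emph{encloses} a point $p$ if $p\notin\Out(A)$, that is, if every path from $p$ to infinity meets an obstacle of $A$.

In the {\sc Enclosing-All-Points} problem the task is to find a smallest set $A\subseteq S$ that encloses every point of $P$. We assume that $S$ itself encloses $P$, and we write $\opt$ for the size of an optimal solution. If the obstacles are the ranges of sensors, the problem asks for the fewest active sensors that detect anyone who approaches one of the sites $P$ from outside.

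The problem was introduced by Chan, He, and Xue~\cite{CHX24}. They gave a constant-factor approximation for unit disks and, more generally, for convex fat pseudo-disks of similar size. For other obstacles they rounded a linear program and obtained the ratios $\OO(\log N)$ for disks, $\OO(\alpha(N)\log N)$ for segments, and $\OO(\frac{\lambda_{s+2}(N)}{N}\log N)$ for curves that pairwise cross at most $s=\OO(1)$ times. Here $N=n+|P|$, and $\lambda_k$ is the maximum length of a Davenport--Schinzel sequence of order $k$. To our knowledge these bounds have not been improved, and it has been open whether arbitrary disks admit a constant factor.

\medskip
\noindent
{\bf Our results.} Suppose that the obstacles are simple curves that pairwise cross at most $s$ times, and that any $m$ of them have at most $\beta m$ crossings on the boundary of their outer face. We give a randomized algorithm that runs in expected polynomial time and always returns a solution of size $\OO(s^3\beta)\opt$. The ratio is $\OO(1)$ for disks, pseudo-disks, and axis-parallel rectangles, $\OO(\alpha(n))$ for segments, and $\OO(\lambda_{s+2}(n)/n)$ for general curves with constant $s$. Thus the logarithm disappears from all three bounds above. The hidden constants are large, and we have not tried to reduce them.

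We also prove that the problem is APX-hard for segments. So, unless P${}={}$NP, the ratio for segments is optimal up to a factor $\OO(\alpha(n))$. We know of no earlier hardness result for the problem.

Our starting point is the method of Alt, Cabello, Giannopoulos, and Knauer~\cite{ACGK11} for separating two points by segments. They certify separation by a signed crossing number. This number is additive when a closed walk is split at a self-crossing, so one can optimize over closed walks and still end up with a simple separating cycle. With infinity as one of the two points, the crossing number is the winding number. Chan et al.~\cite{CHX24} constrained the winding numbers around all points of $P$ in a linear program and unwound its solution into simple cycles. Sampling these cycles as in set cover is what costs a logarithm.

We use a variant of that relaxation and the same unwinding. The new step is that we treat the winding numbers as a function on the cells and modify this function between rounds of sampling. We erase it on the cells that are already enclosed, and we compose it with a smooth threshold that erases all values up to $1/2$. A cell with a larger value is very likely to have been enclosed, so little of the function survives. Both operations create new turns, but their number is controlled by a quadratic term that decays as well. The geometry of the outer face is needed only to bound the initial cost.

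\medskip
\noindent
{\bf Related work.} Separating two points by the fewest obstacles takes polynomial time for segments~\cite{ACGK11} and for general curves~\cite{CG16}; see Spalding-Jamieson and Naredla~\cite{SN25} for faster algorithms. Separating all pairs of a point set is NP-hard already for unit circles~\cite{CG16}, and Gibson et al.~\cite{GKV11} gave a constant-factor approximation for disks. In that problem each point needs a cell of its own, whereas in ours a cell may contain any subset of the points. Kumar et al.~\cite{KLSSX22} separate prescribed pairs of points exactly, in time exponential in the number of pairs.

In geometric set cover it is well known that low union complexity removes or reduces the logarithmic factor~\cite{CV07,Var10,CGKS12}. Those theorems do not apply directly here. The sets in our covering problem are bounded by cycles of arbitrary length, and even two of them can have a union of large complexity. From that area we borrow the sampling argument of Clarkson and Shor~\cite{CS89}. Our hardness proof adapts a construction of Chan and Grant~\cite{CG14}.

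\section{Enclosing points with curves}

In this section $S$ consists of simple curves, each either an arc or a closed curve, in general position. This means that two curves have at most $s\ge1$ common points, all of them proper crossings, that no three curves have a common point, and that no point of $P$ lies on a curve. We are given an integer $\beta\ge1$ such that, for every $A\subseteq S$, at most $\beta|A|$ crossings between curves of $A$ lie on the boundary of $\Out(A)$. We assume that the arrangement of $S$ can be constructed, and the points of $P$ located in it, in polynomial time.

We \emph{mark} two points on each curve: the endpoints of an arc, or any two points of a closed curve that are not crossings. Let $G$ be the plane graph whose vertices are the crossings and the marked points, and whose edges are the pieces of the curves between consecutive vertices. It has no loops. We call its faces \emph{cells}. For $H\subseteq E(G)$, let $\Out(H)$ be the unbounded component of the complement of the closed edges in $H$. Every cell is either contained in $\Out(H)$ or disjoint from it.

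A \emph{state} is a pair $(H,W)$, where $H\subseteq E(G)$ and $W$ assigns a value in $[0,1]$ to every cell, such that $W=0$ on the unbounded cell and $W=1$ on every cell in $\Out(H)$ that contains a point of $P$. One should think of $H$ as the edges bought so far and of $W$ as a fractional solution for the remaining points. The \emph{jump} $\delta(e)$ of an edge $e$ is the absolute difference of the values of $W$ on its two sides.

A vertex $z$ is \emph{blocked} if it is marked or incident to an edge of $H$. In that case we set
\[
	t_z=\sum_{e\ni z,\ e\notin H}\delta(e),\qquad q_z=0 .
\]
Otherwise $z$ is \emph{open}. It is then a crossing of two curves $u$ and $v$. Let $a_1,a_2,a_3,a_4$ be the cells around $z$ in cyclic order, not necessarily distinct. Let $\delta_u(z)$ be the larger of the jumps of the two edges of $u$ at $z$, and define $\delta_v(z)$ likewise. We set
\[
	t_z=\bigl|W(a_1)-W(a_2)+W(a_3)-W(a_4)\bigr|,\qquad q_z=\delta_u(z)\,\delta_v(z).
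\]
Finally, let
\[
	t(H,W)=\sum_z t_z,\qquad \Psi(H,W)=\sum_z (t_z+q_z).
\]
The quantity $t$ measures how often the fractional solution changes from one curve to another, and the terms $q_z$ measure how much it crosses itself.

For a function $U$ on the cells, the \emph{restriction} $U|_H$ equals $U$ on the cells in $\Out(H)$ and $0$ on the others. The two sides of an edge not in $H$ are either both in $\Out(H)$ or both outside it, and the same holds for the four cells at an open vertex. Hence:
\begin{itemize}
\item[($*$)] with $H$ fixed, replacing $U$ by $U|_H$ does not increase any $t_z$, any $q_z$, or the jump of any edge outside $H$.
\end{itemize}

A \emph{trail} is a directed closed walk in $G$ that repeats no edge. A \emph{cycle} is a trail that repeats no vertex, so it is a simple closed curve. A trail \emph{goes straight} at a crossing if it stays on the same curve, and it \emph{turns} otherwise. Cut a trail $\gamma$ at all blocked vertices and wherever it turns, and discard the edges of $H$. The remaining paths are the \emph{links} of $\gamma$, and $\ell(\gamma)$ denotes their number. Each link lies on a single curve of $S$.

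\subsection{The algorithm}

The algorithm uses the following subroutine. The splitting argument in its proof is the uncrossing of~\cite{ACGK11} in the quantitative form of~\cite{CHX24}, adapted to the presence of $H$.

\begin{lemma}\label{le:cycles}
Given a state $(H,W)$, we can compute in polynomial time cycles $C_i$ and weights $\mu_i>0$ such that
\begin{itemize}
\setlength{\itemsep}{-\parsep}
\item[(a)] for every edge $e$, the cycles that use $e$ have total weight $\delta(e)$;
\item[(b)] for every cell $a$, the cycles that have $a$ in their interior have total weight at least $W(a)$;
\item[(c)] $\sum_i\mu_i\,\ell(C_i)\le 18s\cdot t(H,W)$.
\end{itemize}
\end{lemma}
\begin{proof}
Direct each edge $e$ with $\delta(e)>0$ so that the larger value of $W$ is on its left, and give it flow $\delta(e)$. The signed differences of $W$ around a vertex sum to zero, so this is a circulation. At each vertex we distribute the incoming flow among the outgoing edges. At an open vertex we first send as much flow straight as possible. All other choices are arbitrary.

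We claim that at most $2t_z$ units of flow begin a link at $z$. If $z$ is blocked, this is the flow on the outgoing edges not in $H$, which is at most $t_z$. If $z$ is open, let $v$ be a curve through $z$. Orient $v$, and let $f$ and $f'$ be the left-minus-right differences of $W$ on its two edges at $z$, so that $|f-f'|=t_z$. If $ff'>0$, then $\min\{|f|,|f'|\}$ units go straight along $v$, and at most $|f-f'|$ units turn onto $v$. If $ff'\le0$, the two edges carry $|f-f'|$ units in total. Adding up over the two curves through $z$ proves the claim.

The distribution defines a circulation in the digraph whose nodes are the directed edges and whose arcs are the transitions between them. Decomposing it into simple directed cycles gives polynomially many weighted trails in $G$. They satisfy (a), and their weighted number of links is at most $2t(H,W)$.

It remains to split the trails into cycles. If a trail visits a vertex $z$ twice, it uses all four edges at $z$. Exchanging the two transitions at $z$ splits it into two trails that each visit $z$ once, and both inherit its weight. If $z$ is open and both visits go straight, we call $z$ a \emph{self-crossing}; then the split adds two links. In all other cases the split adds no link. A split never creates a self-crossing.

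Consider a trail with $m$ links. In a first phase we repeatedly split at self-crossings between two links that are not consecutive in the cyclic order of the links of their trail. Such a split produces two trails with at least three links each, and it preserves the sum of $\ell(\gamma)-2$ over all trails $\gamma$. Since $\ell\le3(\ell-2)$ for $\ell\ge3$, there are at most $3m$ links at the end of this phase. Now only consecutive links cross, and each such pair crosses at most $s$ times, so at most $3sm$ self-crossings remain. In a second phase we split at all remaining repeated vertices. We obtain cycles with at most $3m+6sm\le9sm$ links in total. This proves (c), and (a) is preserved.

For a cell $a$, let $W^*(a)$ be the sum over $i$ of $\mu_i$ times the winding number of $C_i$ around $a$. Both $W^*$ and $W$ vanish on the unbounded cell, and they change by the same amount across each edge. Hence $W^*=W$. A simple closed curve has winding number $\pm1$ around its interior points and $0$ around its exterior points, and (b) follows.
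\end{proof}

The threshold function is
\[
	g(y)=\begin{cases}
	0 & \text{if } y\le 1/2,\\
	8(y-1/2)^2 & \text{if } 1/2\le y\le 3/4,\\
	1-8(1-y)^2 & \text{if } 3/4\le y\le 1,\\
	1 & \text{if } y\ge 1 .
	\end{cases}
\]
It is $4$-Lipschitz, and its derivative is $16$-Lipschitz. The algorithm has four steps.

\begin{enumerate}
\item Find a state $(\emptyset,\widehat W)$ and numbers $x_v\in[0,1]$, for $v\in S$, that minimize
\[
	t(\emptyset,\widehat W)+\beta\sum_{v\in S}x_v ,
\]
subject to the condition that $\widehat W$ has jump at most $x_v$ on every edge of $v$. This is a linear program of polynomial size. Let $L$ be its optimal value.

\item Form $T\subseteq S$ by including each curve $v$ independently with probability $x_v$. Let $H$ be the set of all edges on the curves of $T$, and let $W=\widehat W|_H$. Repeat this step until $|T|+\Psi(H,W)\le 3000s^2L$.

\item While $\Out(H)$ contains a point of $P$, perform the following \emph{round}. Compute the cycles of Lemma~\ref{le:cycles} for $(H,W)$, and select each $C_i$ independently with probability $\min\{1,20\mu_i\}$. Let $H'$ consist of $H$ and the edges of the selected cycles, and let
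\[
	W'=(g\circ W)|_{H'} .
\]
The round \emph{succeeds} if $\Psi(H',W')\le\Psi(H,W)/2$ and the selected cycles have at most $1440s\,\Psi(H,W)$ links in total, counted with respect to $H$. If it succeeds, replace $(H,W)$ by $(H',W')$.

\item Return the curves of $S$ that contain an edge of $H$.
\end{enumerate}

Since $g(0)=0$, $g(1)=1$, and $\Out(H')\subseteq\Out(H)$, the pair $(H,W)$ is a state throughout.

\subsection{Correctness}

We first compare the linear program with the optimum.

\begin{lemma}\label{le:lp}
We have $L\le7\beta\opt$.
\end{lemma}
\begin{proof}
Let $A$ be an optimal solution. Set $x_v=1$ for $v\in A$ and $x_v=0$ otherwise. Set $\widehat W=0$ on the cells in $\Out(A)$ and $\widehat W=1$ on the others. Only edges on curves of $A$ have nonzero jump, so this is feasible.

The marked points contribute at most $4|A|$ to $t(\emptyset,\widehat W)$. Let $z$ be a crossing. If one of its two curves is not in $A$, then $\widehat W$ does not change across that curve, and $t_z=0$. If both are in $A$ but $z$ is not on the boundary of $\Out(A)$, then all four values at $z$ are $1$, and again $t_z=0$. At most $\beta|A|$ crossings remain, each with $t_z\le2$. Hence $L\le(4+2\beta+\beta)|A|\le7\beta|A|$.
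\end{proof}

To analyze Step~2 we need to count crossings that are close to the outer face. For $T\subseteq S$, a crossing $z$ of two curves $u,v\in T$ is \emph{exposed} if $z\in\Out(T\setminus\{u,v\})$. An exposed crossing need not be on the boundary of $\Out(T)$, because $u$ and $v$ may themselves cut it off.

\begin{lemma}\label{le:exposed}
Every $T\subseteq S$ has at most $266s^2\beta|T|$ exposed crossings.
\end{lemma}
\begin{proof}
In this proof all curves and crossings are those of $T$. Call a crossing $y$ \emph{shallow} if it lies on the boundary of the outer face after the removal of at most two curves that do not contain $y$. Following~\cite{CS89}, keep each curve independently with probability $1/2$. With probability at least $1/16$, the two curves through a given shallow crossing are kept and its at most two other curves are removed. The crossing is then on the boundary of the outer face of the sample. The expected number of crossings on that boundary is at most $\beta|T|/2$, so there are at most $8\beta|T|$ shallow crossings.

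Call a curve \emph{sparse} if it contains at most $2s$ crossings. A \emph{step} is a move along a curve from one crossing to the next. From a given crossing, at most $4k$ others can be reached by at most $k$ steps along a single curve.

Let $z\in u\cap v$ be exposed, and let $T^-=T\setminus\{u,v\}$. If $v$ meets no curve of $T^-$, then $v$ is sparse. This case accounts for at most $2s|T|$ crossings $z$.

Otherwise, follow $v$ from $z$, in a suitable direction, until it first meets a curve $u'\in T^-$, say at $z'$. On the way we pass only crossings with $u$, so we take at most $s$ steps. We also stay in $\Out(T^-)$ until we reach $z'$, so $z'$ is on the boundary of $\Out(T^-)$. If $u'$ meets no other curve of $T^-$, then $u'$ is sparse. This case accounts for at most $2s|T|\cdot4s$ crossings $z$.

In the remaining case, follow $u'$ from $z'$, in a suitable direction, to its first crossing $y$ with another curve of $T^-$. We pass only crossings with $u$ and $v$, so we take at most $2s$ steps. This walk runs along a single edge of the arrangement of $T^-$, and that edge bounds $\Out(T^-)$. Hence $y$ is shallow. This case accounts for at most $8\beta|T|\cdot8s\cdot4s$ crossings $z$. The three bounds add up to at most $266s^2\beta|T|$.
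\end{proof}

\begin{lemma}\label{le:start}
Each attempt in Step~2 is accepted with probability at least $1/2$.
\end{lemma}
\begin{proof}
Write $\hat t_z$ for the terms of $t(\emptyset,\widehat W)$, and $t_z,q_z$ for those of $\Psi(H,W)$. At a marked point we have $t_z+q_z\le\hat t_z$ by ($*$).

Let $z$ be a crossing of $u,v\in S$, and let $X_z$ be the event $z\in\Out(T\setminus\{u,v\})$. It is independent of whether $u$ and $v$ belong to $T$. If $X_z$ fails, no cell at $z$ is in $\Out(H)$, so $t_z=q_z=0$. If $X_z$ holds, ($*$) gives
\[
	t_z+q_z\le\begin{cases}
	\hat t_z+x_ux_v & \text{if } u,v\notin T,\\
	2x_v & \text{if } u\in T,\ v\notin T,\\
	2x_u & \text{if } v\in T,\ u\notin T,\\
	0 & \text{if } u,v\in T .
	\end{cases}
\]
Therefore $\EE[t_z+q_z]\le\hat t_z+5x_ux_v\Pr[X_z]$. Now $x_ux_v\Pr[X_z]$ is the probability that $z$ is an exposed crossing of $T$. Summing over $z$ and using Lemma~\ref{le:exposed}, we get
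\[
	\EE\bigl[|T|+\Psi(H,W)\bigr]~\le~ t(\emptyset,\widehat W)+(1+1330s^2\beta)\sum_{v\in S}x_v~\le~1331s^2L .
\]
Markov's inequality completes the proof.
\end{proof}

The next lemma is the core of the argument. It shows that a constant sampling rate reduces $\Psi$ by a constant factor, whatever the values of $s$ and $\beta$.

\begin{lemma}\label{le:decay}
In every round, $\EE[\Psi(H',W')]\le\Psi(H,W)/8$.
\end{lemma}
\begin{proof}
We use primes for quantities that refer to $(H',W')$. By ($*$) and the Lipschitz property of $g$,
\begin{equation}\label{eq:jump}
	\delta'(e)\le4\delta(e)\qquad\text{for every edge } e\notin H'.
\end{equation}

Fix a vertex $z$. Let $Y_z$ be the event that some cell $a$ at $z$ has $W(a)>1/2$ and is not in the interior of any selected cycle. If $Y_z$ fails, then $W'$ vanishes on all cells at $z$, so $t'_z=q'_z=0$. By Lemma~\ref{le:cycles}(b), a cell with $W(a)>1/2$ is outside all selected cycles with probability at most $\exp(-20W(a))\le\exp(-10)$. Hence
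\[
	\Pr[Y_z]\le\eta,\qquad\text{where }\eta=4\exp(-10).
\]

We also need a joint estimate. Fix such a cell $a$ and a cycle $C_i$. The events that $C_i$ is selected and that $a$ is outside all selected cycles are disjoint if $a$ is inside $C_i$, and independent otherwise. A union bound over the cells at $z$ and over the cycles that use a given edge $d$ yields, by Lemma~\ref{le:cycles}(a),
\begin{equation}\label{eq:joint}
	\Pr[\,Y_z\text{ holds and a selected cycle uses } d\,]\le20\eta\,\delta(d).
\end{equation}

If $z$ is blocked for $H$, it is blocked for $H'$. Then $q'_z=0$, and $t'_z\le4t_z$ by~\eqref{eq:jump}. Thus $\EE[t'_z+q'_z]\le4\eta\,t_z$.

Now let $z$ be open for $H$, with curves $u,v$, and put $w_j=W(a_j)$ for the four cells around it. There are two kinds of outcomes.
\begin{itemize}
\item \emph{The vertex $z$ is open for $H'$.} Then $q'_z\le16q_z$ by~\eqref{eq:jump}. To bound $t'_z$, put $w^*=w_3+w_1-w_2$, so that $|w^*-w_4|=t_z$. We have
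\[
	g(w_1)-g(w_2)+g(w_3)-g(w_4)=\int_0^{w_1-w_2}\!\bigl(g'(w_2+y)-g'(w_3+y)\bigr)\,dy+\bigl(g(w^*)-g(w_4)\bigr),
\]
where $g'$ is the derivative of $g$. The integral has absolute value at most $16|w_1-w_2|\,|w_2-w_3|$. One of these two differences is a jump across $u$ and the other is a jump across $v$, so this is at most $16q_z$. Using ($*$) we obtain $t'_z\le16q_z+4t_z$. These outcomes contribute at most $\eta(4t_z+32q_z)$ to $\EE[t'_z+q'_z]$.

\item \emph{The vertex $z$ is blocked for $H'$.} Then $q'_z=0$, and $t'_z$ is the sum of $\delta'(e)$ over the edges $e\notin H'$ at $z$. Consider an edge $e$ at $z$, say on $v$. It contributes at most $4\delta_v(z)$, and it contributes only if $Y_z$ holds and $e\notin H'$. Some selected cycle passes through $z$. If $e\notin H'$, this cycle uses two of the other three edges at $z$, and hence an edge of $u$. By~\eqref{eq:joint}, applied to the two edges of $u$ at $z$, the probability that $e$ contributes is at most $40\eta\,\delta_u(z)$. The four edges at $z$ therefore contribute at most $4\cdot4\cdot40\,\eta\,q_z=640\eta\,q_z$ in expectation.
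\end{itemize}

In all cases $\EE[t'_z+q'_z]\le672\eta\,(t_z+q_z)$, and $672\eta=2688\exp(-10)<1/8$. Summing over $z$ proves the lemma.
\end{proof}

\begin{lemma}\label{le:round}
At the start of every round we have $\Psi(H,W)\ge1/(18s)$, and the round succeeds with probability at least $1/2$.
\end{lemma}
\begin{proof}
Some point $p\in P$ lies in $\Out(H)$, so $W=1$ on its cell. By Lemma~\ref{le:cycles}(b), the cycles around $p$ have total weight at least $1$. None of them is contained in $H$, so each has a link. The first claim now follows from Lemma~\ref{le:cycles}(c).

By Lemma~\ref{le:cycles}(c) again, the expected number of links in the selected cycles is at most $360s\,\Psi(H,W)$. By Markov's inequality and Lemma~\ref{le:decay}, each of the two conditions for success fails with probability at most $1/4$.
\end{proof}

These lemmas combine to give the main result.

\begin{theorem}\label{thm:main}
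Let $S$ be a set of simple curves in general position that pairwise cross at most $s$ times, such that every $A\subseteq S$ has at most $\beta|A|$ crossings on the boundary of its outer face. Then a solution of {\sc Enclosing-All-Points} of size $\OO(s^3\beta)\opt$ can be computed in expected polynomial time.
\end{theorem}
\begin{proof}
When the algorithm stops, no point of $P$ is in $\Out(H)$. The returned curves contain $H$, so they enclose $P$.

Let $\Psi_0$ be the value of $\Psi$ after Step~2. After $j$ successful rounds we have $\Psi\le2^{-j}\Psi_0$. Every edge added to $H$ in a round lies in a link of a selected cycle, and every link lies on one curve. So the number of returned curves is at most
\[
	|T|+\sum_{j\ge0}1440s\,2^{-j}\Psi_0~\le~2880s\,(|T|+\Psi_0)~=~\OO(s^3)L~=~\OO(s^3\beta)\opt ,
\]
where the last equality is Lemma~\ref{le:lp}.

For the running time, note that $\Psi_0\le5|V(G)|$. By Lemma~\ref{le:round}, the number $r$ of successful rounds satisfies $2^r=\OO(s|V(G)|)$. By Lemmas~\ref{le:start} and~\ref{le:round}, Step~2 and each successful round take at most two attempts in expectation. It remains to bound the size of the numbers. A basic optimal solution in Step~1 has a common denominator of polynomial bit length. If all values of $W$ are multiples of $1/D$, then the weights $\mu_i$ can be chosen as multiples of $1/D$, and the values of $W'$ are multiples of $1/D^2$. Thus bit lengths grow by a factor $\OO(2^r)$ overall, which is polynomial.
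\end{proof}

\section{Enclosing points with disks, rectangles, and segments}

Replacing a closed Jordan region by its boundary curve does not change the outer face of any subset of the obstacles. So Theorem~\ref{thm:main} applies to such regions as well.

For disks, segments, and convex polygons, general position is no restriction. Replace each obstacle by a generic, slightly larger one: a disk by a disk, a polygon by a polygon with parallel sides, and a segment by a thin rectangle. Every enclosure is preserved. Conversely, if $p\in\Out(A)$, then some path from $p$ to infinity keeps a positive distance from $\bigcup A$, so a sufficiently small enlargement creates no new enclosure. The enlargement can be carried out by standard symbolic perturbation.

\begin{corollary}\label{co:disks}
{\sc Enclosing-All-Points} has an $\OO(1)$-approximation in expected polynomial time for disks of arbitrary radii, for pseudo-disks in general position, and for axis-parallel rectangles and segments.
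\end{corollary}
\begin{proof}
For disks and pseudo-disks we have $s=2$. Kedem et al.~\cite{KLPS86} showed that the boundary of the union of $m$ pseudo-disks contains at most $6m$ crossings, so we can take $\beta=6$.

For axis-parallel rectangles we have $s=4$. Each component of the boundary of the outer face of $m$ rectangles is a simple rectilinear polygon, so it has more convex than reflex vertices. Its reflex vertices are the crossings on it, and its convex vertices are corners of rectangles. Hence we can take $\beta=4$.
\end{proof}

\begin{corollary}\label{co:segments}
{\sc Enclosing-All-Points} has an $\OO(\alpha(n))$-approximation in expected polynomial time for segments and for convex polygons with $\OO(1)$ sides. For simple curves in general position that pairwise cross at most $s=\OO(1)$ times, the ratio is $\OO(\lambda_{s+2}(n)/n)$.
\end{corollary}
\begin{proof}
A single face in an arrangement of $m$ segments has complexity $\OO(m\alpha(m))$~\cite{PSS88}. Applied to the sides of the polygons, this gives $\beta=\OO(\alpha(n))$, and $s$ is a constant. A single face in an arrangement of $m$ arcs that pairwise cross at most $s$ times has complexity $\OO(\lambda_{s+2}(m))$~\cite{GSS89}, and a closed curve is a union of two arcs. This gives $\beta=\OO(\lambda_{s+2}(n)/n)$.
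\end{proof}

Some restriction on the obstacles is necessary. Given an instance of {\sc Set Cover}, place element $j$ at $(j,1)$, and represent each set by a comb with a thin base on the $x$-axis and a thin vertical tooth covering each of its elements. A point that no chosen comb covers escapes vertically. So for simple polygons with many sides the problem is at least as hard to approximate as {\sc Set Cover}.

\section{Hardness of enclosing points with segments}

We reduce from {\sc Vertex Cover} in cubic graphs, which is APX-hard~\cite{AK00}. Chan and Grant~\cite{CG14} proved that covering points by downward shadows of segments is APX-hard. We use their set system and add a frame of segments that turns shadows into enclosures.

Let $K$ be a cubic graph with $m\ge4$ vertices, and let $\vc(K)$ be the size of a minimum vertex cover. The elements of the set system are the $3m/2$ edges of $K$ and four elements $b^1_h,\dots,b^4_h$ for each vertex $h$. If $e,e',e''$ are the edges at $h$, there are five sets for $h$:
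\[
	\{e,b^1_h\},\quad\{b^1_h,b^2_h\},\quad\{e',b^2_h,b^3_h\},\quad\{b^3_h,b^4_h\},\quad\{e'',b^4_h\}.
\]
Covering $b^1_h,\dots,b^4_h$ requires at least two of these sets. The only pair that suffices consists of the second and the fourth set, and it covers no edge. The other three sets together cover these four elements and all edges at $h$. So a vertex cover of size $k$ gives a set cover of size $2m+k$. Conversely, in a set cover of size $2m+k$, the vertices with at least three chosen sets form a vertex cover of size at most $k$.

Number the elements $1,\dots,M$, where $M=11m/2$, so that the four elements of each vertex are consecutive and in order. Every set is then an interval of integers or a union of two intervals. Represent element $j$ by the point $p_j=(j,-j^2)$.

For a set with smallest element $i$ and largest element $l$ we create a \emph{roof}, a segment with $x$-range $[i-3/4,\,l+3/4]$. If the set is an interval, the roof is horizontal, at a positive integer height of its own. If the set is $\{i,\dots,j\}\cup\{k,\dots,l\}$ with $k>j+1$, the roof lies on the line through the points of the parabola $y=-x^2$ with abscissas $j+1/2$ and $k-1/2$. This line is below the parabola between those two points and above it elsewhere. In both cases, the points vertically below the roof are exactly those that represent elements of the set.

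Choose an integer $Y$, polynomial in $M$, such that all roofs and all points $p_j$ lie in the strip $|y|<Y$. Add the \emph{floor} from $(-1,-Y)$ to $(M+1,-Y)$ and, for $j=0,\dots,M$, a \emph{wall} from $(j+1/2,-Y-1)$ to $(j+1/2,Y)$. Each wall protrudes below the floor, and the floor protrudes to the left of all walls. On each of these $M+2$ protruding parts, use two new short segments to form a small triangle, and place a new point of $P$ inside it. The triangles are pairwise disjoint and meet no further segments. The \emph{frame} consists of the floor, the walls, and the short segments, so it has $3(M+2)$ segments. The set $P$ consists of the new points and $p_1,\dots,p_M$.

\begin{lemma}\label{le:frame}
A set of segments encloses $P$ if and only if it contains the frame and its roofs form a set cover.
\end{lemma}
\begin{proof}
All three sides of each small triangle border the unbounded cell of the full arrangement. Hence the point inside the triangle is enclosed exactly when the three segments that form it are chosen. So the new points are enclosed exactly when the whole frame is chosen.

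Assume that the frame is chosen. If a chosen roof passes above $p_j$, then it crosses the walls at $x=j\pm1/2$, and together with these walls and the floor it bounds a trapezoid containing $p_j$. If no chosen roof passes above $p_j$, then the upward ray from $p_j$ meets no chosen segment.
\end{proof}

\begin{theorem}
{\sc Enclosing-All-Points} is APX-hard for line segments.
\end{theorem}
\begin{proof}
The construction takes polynomial time. By Lemma~\ref{le:frame},
\[
	\opt=3(M+2)+2m+\vc(K)\le20m+\vc(K)\le41\vc(K),
\]
where we used $m\ge4$ and $\vc(K)\ge m/2$. A solution with $\opt+k$ segments yields a vertex cover of size at most $\vc(K)+k$. So a $(1+\varepsilon)$-approximation for {\sc Enclosing-All-Points} gives a $(1+41\varepsilon)$-approximation for {\sc Vertex Cover} in cubic graphs.
\end{proof}

We do not know whether segments admit a constant ratio, whether the problem is NP-hard for disks, or whether Corollary~\ref{co:disks} extends to weighted obstacles.

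\end{document}
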